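\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{head}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{head}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\ $\blacksquare$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Diff}{\operatorname{Diff}}
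\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of finiteness for\\[2mm]
families of Lagrangian fibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Kamenova and Verbitsky showed that the holomorphic Lagrangian fibrations
on hyperk\"ahler manifolds of a fixed diffeomorphism type with
$b_2\geq 7$ fall into finitely many deformation types. We give a short
proof, valid for $b_2\geq 5$. The Bochner formula turns the obstruction to
deforming a fibration into a holomorphic vector field, which has to
vanish. It follows that the fibrations with a given isotropic class form
the complement of an analytic subset in a divisor of the Teichm\"uller
space. Hyperk\"ahler rotation shows that this divisor is connected.
\end{quote}

{\scriptsize\tableofcontents}

\section{Introduction}

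Lagrangian fibrations are the higher-dimensional counterparts of elliptic
K3 surfaces. Elliptic K3 surfaces form a single deformation family, and
one would like to know how much of this survives in higher dimension.
Kamenova and Verbitsky \cite{KV} proved that a fixed smooth manifold with
$b_2\geq 7$ underlies finitely many families of Lagrangian fibrations.
They deduced this from two theorems. First, the fibrations are open and
dense among the complex structures which keep an isotropic class $L$ of
type $(1,1)$. Second, the primitive isotropic classes form finitely many
monodromy orbits.

The known proofs of the first theorem are rather involved. Openness is due
to Matsushita \cite{M2}. He deforms a fiber by a theorem of Voisin, and
rebuilds the fibration using Campana's quotient, the description of nef
classes on non-projective hyperk\"ahler manifolds, and Nakayama's theorems
on abundance and on direct images. A recent Hodge-theoretic approach
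\cite{BDF} covers all manifolds with torsion canonical class. Density is
obtained in \cite{KV} from Viehweg's quasiprojectivity theorem and a
density theorem for orbits of arithmetic groups, which is the source of
the bound $b_2\geq 7$. Later work removes the bound and proves more, using
abundance when the base is $\PP^n$ \cite{M3}, and in general the global
Torelli theorem, MBM classes and the K\"ahler property of degenerate
twistor deformations \cite{SV}. Much deeper results are now available as
well: the hyperk\"ahler SYZ conjecture \cite{EM,OAI}, and finiteness of the
deformation classes of fibered hyperk\"ahler manifolds in each dimension
\cite{EFGMS}.

Of all these results we use only Voisin's theorem. The proof has three
parts.
\begin{enumerate}
\item The obstruction to extending sections of $L$ to a deformation is a
holomorphic vector field, hence zero (Theorem \ref{extension}). So the
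locus where $L$ is not semiample is analytic, which gives openness and
density at once, for any $b_2$ (Theorem \ref{dense}).
\item Every hyperk\"ahler metric has exactly one complex structure for
which $L$ has type $(1,1)$ and positive degree. Therefore such complex
structures form a connected set (Proposition \ref{connected}).
\item A primitive isotropic vector can be completed to a basis whose Gram
matrix belongs to a finite list (Theorem \ref{orbits}). This replaces the
discriminant forms used in \cite{KV}.
\end{enumerate}
Finiteness for $b_2\geq 5$ follows (Corollary \ref{main}). For the final
count we quote, as \cite{KV} does, two general facts which do not involve
fibrations: Huybrechts' finiteness theorem and the finite index of the
monodromy group. At the end we recover the application to Kobayashi
hyperbolicity.

\subsection{Hyperk\"ahler manifolds and their quadratic form}

The standard facts recalled here and at the start of Subsection
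\ref{teich} can be found in \cite{Be,H1,V1}.

\begin{definition}
In this paper, a {\bf hyperk\"ahler manifold} is a simply connected
compact K\"ahler manifold $X$, of dimension $2n$, such that
$H^{2,0}(X)$ is spanned by a symplectic form $\Omega$.
\end{definition}

One has $H^0(X,TX)\cong H^0(X,\Omega^1_X)=0$. A line bundle on $X$ is
determined by its first Chern class, and we use one letter for both.

By Yau's theorem, each K\"ahler class contains a unique Ricci-flat metric.
The complex structure $I$ then extends to a parallel quaternionic triple
$I,J,K$, with K\"ahler forms $\omega_I,\omega_J,\omega_K$, and $\Omega$ is
proportional to $\omega_J+\sqrt{-1}\,\omega_K$. The parallel triples are
permuted transitively by $SO(3)$. The structures $aI+bJ+cK$ with
$a^2+b^2+c^2=1$ form the {\bf twistor sphere} of the metric.

The {\bf Bogomolov-Beauville-Fujiki form} $q$ is a deformation invariant
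integral form on $H^2(X,\Z)$ which satisfies
\begin{equation}\label{fujiki}
\int_X\alpha^{2n}=c_X\,q(\alpha,\alpha)^n,\qquad c_X>0.
\end{equation}
It is positive definite on $\langle\omega_I,\omega_J,\omega_K\rangle$,
negative definite on the orthogonal complement of this space, and positive
on any pair of K\"ahler classes. A real class has type $(1,1)$ exactly
when it is orthogonal to $\Omega$.

\begin{definition}
We call $L\in H^2(X,\Z)$ {\bf parabolic} if $L\neq 0$ and $q(L,L)=0$.
\end{definition}

\subsection{Lagrangian fibrations and their deformations}

\begin{definition}
A {\bf Lagrangian fibration} on $X$ is a holomorphic surjection
$f:X\to B$ with connected fibers onto a normal projective variety with
$0<\dim B<2n$.
\end{definition}

The name comes from Matsushita's theorem \cite{M1}: one has $\dim B=n$,
and the smooth fibers are complex tori on which $\Omega$ vanishes.

\begin{remark}\label{dictionary}
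Let $L$ be a parabolic line bundle which is {\bf semiample}, that is, has
a globally generated positive power. As $L\neq0$ and $L^{2n}=0$, the map
$X\to\Proj\bigoplus_j H^0(X,L^j)$ is a Lagrangian fibration. Every
Lagrangian fibration $f$ arises in this way from a primitive $L$: write
$f^*A=kL$ with $A$ ample on $B$ and $k>0$.
\end{remark}

\begin{definition}
A {\bf family of Lagrangian fibrations} over a connected complex manifold
$S$ is a pair of proper holomorphic maps $\cX\to\cB\to S$, with $\cX$
smooth and $\cB$ flat over $S$, such that each $X_t\to B_t$ is a
Lagrangian fibration on a hyperk\"ahler manifold. Two fibrations have the
same {\bf deformation type} if, up to isomorphism, a chain of such
families joins them.
\end{definition}

\section{Hyperk\"ahler geometry: preparatory results}

\subsection{The Teichm\"uller space and hyperk\"ahler rotation}
\label{teich}

Fix a compact smooth manifold $M$, and let $\Teich$ be the space of
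complex structures of hyperk\"ahler type on $M$ modulo isotopy. It is a
complex manifold, possibly non-Hausdorff, whose charts are the bases of
Kuranishi families. By the local Torelli theorem, $I\mapsto[\Omega_I]$
identifies it locally with the quadric $\{q=0\}\subset\PP H^2(M,\C)$.

From now on, $T$ is a connected component of $\Teich$, and $\Lambda$ is
the lattice $(H^2(M,\Z),q)$. The {\bf monodromy group}
$\Gamma\subset O(\Lambda)$ is the image of the group of diffeomorphisms
which preserve $T$.

\begin{theorem}\label{quoted}
(i) (\cite[Theorem 2.1]{H2}) The complex structures of hyperk\"ahler type
on $M$ form finitely many deformation classes. Equivalently, $\Diff(M)$
has finitely many orbits on the set of components of $\Teich$.

(ii) (\cite[Theorem 2.6 of the erratum]{V1}, \cite[Theorem 8.2]{BL}) If
$b_2(M)\geq5$, then $\Gamma$ has finite index in $O(\Lambda)$.
\end{theorem}

Part (ii) is the only source of our restriction on $b_2$.

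\begin{definition}
For a parabolic class $L\in\Lambda$, let $T_L$ be the set of $I\in T$ such
that $L$ has type $(1,1)$ on $(M,I)$ and $q(L,\omega)>0$ for the K\"ahler
classes $\omega$ of $(M,I)$.
\end{definition}

The equation $q(L,\Omega_I)=0$ cuts out a smooth divisor in $T$
transversally, because $L$ is never proportional to $\Omega_I$. On this
divisor $q(L,\omega)$ cannot vanish, since
$\langle\omega_I,\omega_J,\omega_K\rangle^\perp$ is negative definite. So
the divisor is the disjoint union of its open subsets $T_L$ and $T_{-L}$.

The next statement is deduced from the global Torelli theorem in
\cite[Proposition 2.7]{SV}. We use hyperk\"ahler rotation instead. This
classical device is also applied to an isotropic class in \cite{EM}.

\begin{proposition}\label{connected}
The manifold $T_L$ is connected.
\end{proposition}

\begin{pf}
Let $\cK$ be the space of pairs $(I,\omega)$, where $I\in T$ and $\omega$
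is a K\"ahler class on $(M,I)$. It is open in the vector bundle of real
$(1,1)$-classes over $T$, and its fibers are non-empty and convex. Hence
$\cK$ is connected. Given a point of $\cK$, take its Ricci-flat metric and
put
\[
I'=\frac{aI+bJ+cK}{\sqrt{a^2+b^2+c^2}},\qquad
(a,b,c)=\big(q(L,\omega_I),\,q(L,\omega_J),\,q(L,\omega_K)\big).
\]
Here $(a,b,c)\neq0$, again because
$\langle\omega_I,\omega_J,\omega_K\rangle^\perp$ is negative definite.
The structure $I'$ does not depend on the choice of $J,K$, and it lies in
$T$ because the twistor sphere is connected. Completing it to a triple
$I',J',K'$, we get $q(L,\omega_{I'})>0$ and
$q(L,\omega_{J'})=q(L,\omega_{K'})=0$. Thus $I'\in T_L$.

The resulting map $\cK\to T_L$ is continuous: in a Kuranishi family the
Ricci-flat metric depends continuously on the complex structure and the
K\"ahler class, by uniqueness and the implicit function theorem. It is
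surjective, since $I'=I$ whenever $I\in T_L$.
\end{pf}

\subsection{The general fiber of a Lagrangian fibration}

\begin{theorem}\label{voisin}
(Voisin, \cite[Th\'eor\`eme 0.1]{Vo}; see also \cite{Le}.)
Let $\cX\to S$ be a smooth proper family of hyperk\"ahler manifolds over a
ball, and $F\subset X_0$ a compact connected complex Lagrangian
submanifold. Suppose that $[\Omega_t]\in H^2(X_t,\C)=H^2(X_0,\C)$
restricts to zero on $F$ for all $t$. Then, after shrinking $S$ around
$0$, there is a submanifold $\cF\subset\cX$, smooth and proper over $S$,
with central fiber $F$.\footnote{The deformation space of the pair
$(X_0,F)$ submerses onto the submanifold $\{[\Omega_t]|_F=0\}$ of the
Kuranishi space. One obtains $\cF$ from a local section of this
submersion.}
\end{theorem}

In the rest of this subsection, $L$ is a globally generated parabolic line
bundle on $X$, and $\varphi:X\to\PP^r$ is the map given by its sections.
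In the Stein factorization $X\stackrel f\to B\to\PP^r$, the map $f$ is a
Lagrangian fibration. By a {\bf general fiber} we mean a fiber $F$ of $f$
over the dense Zariski open set where $B$ is smooth, $f$ is a submersion
and $B\to\PP^r$ is an immersion. Then $F$ is a Lagrangian torus, $L|_F$ is
trivial, and $TF=\ker d\varphi$ along $F$.

The first lemma and its proof are taken from \cite{M2}.

\begin{lemma}\label{restriction}
If $z\in H^2(X,\C)$ and $q(z,L)=0$, then $z|_F=0$.
\end{lemma}

\begin{pf}
We may assume that $z$ is real. The class $L^n$ is a positive multiple of
$[F]$. Applying \eqref{fujiki} to $\alpha+tL$ and taking the coefficient
of $t^n$, we find $\int_F\alpha^n=\mathrm{const}\cdot q(\alpha,L)^n$. So,
for a K\"ahler class $\omega$, the integral $\int_F(\omega+tz)^n$ does not
depend on $t$. This gives $\int_Fz\omega^{n-1}=0$ and, if $n\geq2$,
$\int_Fz^2\omega^{n-2}=0$. Since $F$ is Lagrangian, $z|_F$ has type
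$(1,1)$, and the Hodge-Riemann relations give $z|_F=0$.
\end{pf}

The second lemma uses the Bochner argument familiar from the injectivity
and hard Lefschetz theorems for semipositive bundles \cite{En,Ta,DPS}.

\begin{lemma}\label{bochner}
There is an injective linear map
\[
H^1(X,L)\longrightarrow H^0(X,TX\otimes L),\qquad a\mapsto a^\sharp,
\]
with the following property. If $F$ is a general fiber and $a$ restricts
to zero in $H^1(F,L|_F)$, then $a^\sharp$ vanishes at every point of $F$.
\end{lemma}

\begin{pf}
Give $X$ a Ricci-flat K\"ahler metric $\omega$, and give
$L=\varphi^*\cO(1)$ the pullback of the Fubini-Study metric. Its curvature
$\Theta$ is semipositive, with kernel $\ker d\varphi$. Let $\alpha$ be the
harmonic $L$-valued $(0,1)$-form representing $a$. Raising its index gives
a smooth section $u=a^\sharp$ of $TX\otimes L$, so that $\alpha$ is a
non-zero constant multiple of $\iota_u\omega$. As the Ricci curvature
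vanishes, the Bochner-Kodaira formula reads
\[
0=\|\bar\partial\alpha\|^2+\|\bar\partial^*\alpha\|^2
 =\|\bar\partial u\|^2+\int_X\Theta(u,\bar u)\,d\mathrm{vol}.
\]
Hence $u$ is holomorphic and $d\varphi(u)=0$. After trivializing $L|_F$,
we may therefore view $u|_F$ as a holomorphic vector field on $F$.

Suppose that $a|_F=0$, that is, $\iota_u\omega|_F$ is
$\bar\partial$-exact. For any holomorphic $1$-form $\theta$ on $F$, the
function $\theta(u)$ is constant, and by Stokes' theorem
\[
\theta(u)\int_F\omega^n
 =n\int_F\theta\wedge\iota_u\omega\wedge\omega^{n-1}=0.
\]
Such forms span the cotangent bundle of the torus $F$, so $u|_F=0$.
\end{pf}

\section{Main results}

\subsection{Deformation types of Lagrangian fibrations}

We begin with a direct proof of the local statement, which was first
obtained in \cite{M2}.

\begin{theorem}\label{extension}
Let $\pi:\cX\to S$ be a smooth proper family of hyperk\"ahler manifolds
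over a ball, and $\cL$ a line bundle on $\cX$. Assume that its restriction
$L$ to the central fiber $X$ is parabolic and globally generated. Then
every section of $L$ extends to a section of $\cL$ on a neighbourhood of
$X$.
\end{theorem}

\begin{pf}
Let $\m\subset\cO_{S,0}$ be the maximal ideal, $X^{(m)}\subset\cX$ the
subspace defined by $\m^m$, and $V_m=H^0(X^{(m)},\cL)$, so that
$V_1=H^0(X,L)$. By Grauert's comparison theorem \cite[Chapter III]{BS},
$\varprojlim V_m$ is the completion of the finitely generated module
$(\pi_*\cL)_0$. This module and its completion have the same image in
$V_1$. It is therefore enough to show that all the maps $V_{m+1}\to V_m$
are onto. We argue by induction, so we may assume that $V_m\to V_1$ is
onto. Put $N=\m^m/\m^{m+1}$. The exact sequence
\[
0\to L\otimes_\C N\to\cL|_{X^{(m+1)}}\to\cL|_{X^{(m)}}\to0
\]
has a connecting map $\delta:V_m\to H^1(X,L)\otimes N$, and we have to
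prove that $\delta=0$.

\smallskip
{\bf Step 1.} {\em If $s\in V_m$ vanishes at a point $x$ of a general
fiber $F$, then so does $\delta(s)^\sharp$.}

We have $q(\Omega_t,L)=0$ for all $t$. By Lemma \ref{restriction} and
Theorem \ref{voisin}, $F$ extends to a family $\cF\subset\cX$. Define
$F^{(m)}\subset\cF$ and
\[
\delta_F:H^0(F^{(m)},\cL)\to H^1(F,L|_F)\otimes N
\]
in the same way as for $\cX$. The map $\delta_F$ is $\cO_{S,0}$-linear,
and $\m$ annihilates its target.

Choose $e\in V_m$ with $e(x)\neq0$. Since $L|_F$ is trivial, $e$ has no
zeros on $F$, so it trivializes $\cL$ on $F^{(m)}$. Since
$H^0(F,\cO_F)=\C$, every holomorphic function on $F^{(m)}$ comes from
$\cO_{S,0}$. Thus $s=ge$ on $F^{(m)}$ for some $g\in\cO_{S,0}$, and
$g\in\m$ because $s(x)=0$. Consequently
\[
\delta(s)|_F=\delta_F(ge)=g\,\delta_F(e)=0,
\]
and Lemma \ref{bochner} applies.

\smallskip
{\bf Step 2.} Consider the two maps of holomorphic vector bundles on $X$
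\[
V_m\otimes_\C\cO_X\to L,\quad s\mapsto s|_X,\qquad\quad
V_m\otimes_\C\cO_X\to TX\otimes L\otimes N,\quad s\mapsto\delta(s)^\sharp.
\]
The first is surjective, so its kernel is a subbundle. By Step 1, the
second vanishes on this subbundle over a dense subset of $X$, and hence
everywhere. It therefore factors through a map
$L\to TX\otimes L\otimes N$, that is, through an element of
$H^0(X,TX)\otimes N=0$. So $\delta(s)^\sharp=0$ for all $s$, and
$\delta=0$.
\end{pf}

\begin{definition}
For a parabolic class $L$, let $T_L^\circ$ be the set of $I\in T$ such
that $L$ is the class of a semiample line bundle on $(M,I)$.
\end{definition}

A semiample class is a limit of K\"ahler classes, so
$T_L^\circ\subset T_L$.

\begin{theorem}\label{dense}
The set $Z=T_L\setminus T_L^\circ$ is a closed analytic subset of $T_L$.
If $T_L^\circ$ is non-empty, then it is open, dense and connected in
$T_L$.
\end{theorem}

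\begin{pf}
Over a small ball $S\subset T_L$ we have the Kuranishi family
$\pi:\cX\to S$ and a line bundle $\cL$ of class $L$ \cite[1.14]{H1}. Let
$Z_k\subset S$ be the image of the support of the cokernel of
$\pi^*\pi_*\cL^k\to\cL^k$; over a disc, this set is also used in
\cite{M2}. It is analytic by the theorems of Grauert and Remmert. A point
$t$ lies outside $Z_k$ exactly when $\cL^k|_{X_t}$ is generated by those
of its sections which extend to a neighbourhood of $X_t$. By Theorem
\ref{extension}, this just says that $\cL^k|_{X_t}$ is globally generated.
Hence $Z\cap S=\bigcap_{k\geq1}Z_k$ is analytic.

The rest is formal, and does not need the Hausdorff property. Suppose that
$Z\neq T_L$. The interior of $Z$ is closed, by the identity theorem in
coordinate balls, so it is empty by Proposition \ref{connected}. Then
$S\setminus Z$ is dense and connected in each ball $S$. It follows that
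the closure of any component of $T_L^\circ$ is open, hence equal to $T_L$.
Two dense open sets meet, so there is only one component.
\end{pf}

\begin{remark}
This contains \cite[Theorem 3.4]{KV}. That theorem is to be read on the
components of the divisor $q(L,\Omega_I)=0$ where $L$ is semiample at some
point (compare \cite[Section 1]{M3}); on $T_{-L}$, for instance, $L$ is
never semiample.
\end{remark}

For the group $O(\Lambda)$, the next statement is the classical finiteness
of the number of cusps. Like \cite[Theorem 3.6]{KV}, we rely on the basic
theorem of reduction theory: up to isometry, there are finitely many
integral lattices of given rank and given non-zero determinant
\cite[Chapter 9, Theorem 1.1]{Ca}.

\begin{theorem}\label{orbits}
If $b_2(M)\geq5$, the primitive parabolic classes in $\Lambda$ form
finitely many $\Gamma$-orbits.
\end{theorem}

\begin{pf}
By Theorem \ref{quoted} (ii), we may replace $\Gamma$ by $O(\Lambda)$.
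Extend a primitive parabolic $L$ to a basis $L,e_1,\dots,e_p$ of
$L^\perp$, and then to a basis $L,e_1,\dots,e_p,w$ of $\Lambda$ with
$d=q(L,w)>0$. Let $G$ be the Gram matrix of the $e_i$. Then
$\det\Lambda=-d^2\det G$, which leaves finitely many values for $d$ and
$\det G$. After a change of basis in $\langle e_1,\dots,e_p\rangle$, the
matrix $G$ belongs to a finite list independent of $L$. Adding multiples
of $L$ to the $e_i$ and to $w$ does not affect $G$ or $d$, and lets us
arrange that
\[
0\leq q(e_i,w)<d,\qquad 0\leq q(w,w)<2d.
\]
Now the Gram matrix of the whole basis belongs to a finite list. Two bases
with the same Gram matrix differ by an element of $O(\Lambda)$, and so do
their first vectors.
\end{pf}

\begin{corollary}\label{main}
Let $M$ be a compact smooth manifold with $b_2(M)\geq5$. The Lagrangian
fibrations $(M,I)\to B$, where $I$ runs over all complex structures of
hyperk\"ahler type on $M$, fall into finitely many deformation types.
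\end{corollary}

\begin{pf}
By Remark \ref{dictionary}, every fibration is given by a point of some
$T_L^\circ$ with $L$ primitive. By Theorem \ref{quoted} (i) and Theorem
\ref{orbits}, there are finitely many pairs $(T,L)$ up to diffeomorphisms
of $M$. Each non-empty $T_L^\circ$ is connected by Theorem \ref{dense}. It
remains to check that, locally on $T_L^\circ$, the fibrations form a
family.

In the notation of the proof of Theorem \ref{dense}, each point of
$T_L^\circ$ lies in a ball $S$ with $Z_k=\emptyset$ for some $k$. Theorem
\ref{extension} applies to $\cL^{jk}$ at every $t\in S$, for all $j\geq1$.
Hence the sheaves $\pi_*\cL^{jk}$ are locally free and commute with base
change \cite[Chapter III]{BS}. The Stein factorization of
$\cX\to\PP(\pi_*\cL^k)$ passes through
$\cB=\Proj_S\bigoplus_j\pi_*\cL^{jk}$. This space is therefore flat over
$S$, with fibers $\Proj\bigoplus_jH^0(X_t,\cL^{jk}|_{X_t})$, and
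$\cX\to\cB\to S$ is the required family.
\end{pf}

\subsection{An application to Kobayashi hyperbolicity}

\begin{definition}
A compact complex manifold is {\bf hyperbolic} (in the sense of Kobayashi)
when it receives no non-constant holomorphic map from $\C$.
\end{definition}

Hyperbolicity is an open condition in families, by Brody's theorem
\cite{Br}. The known hyperk\"ahler manifolds have $b_2\geq7$ and deform to
Lagrangian fibrations (see \cite[Section 1]{SV} for references). So the
following theorem shows that none of them is hyperbolic, as was proved in
\cite{KV}. For more general results, based on ergodic theory, see
\cite{V2}.

\begin{theorem}
Suppose that $b_2(M)\geq5$ and that $T_L^\circ\neq\emptyset$ for some
parabolic $L$. Then no $(M,I)$ with $I\in T$ is hyperbolic.
\end{theorem}

\begin{pf}
The set $Y\subset T$ of non-hyperbolic structures is closed. It contains
$T_L^\circ$, since a fibered manifold contains a torus, and so it contains
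$T_L$ by Theorem \ref{dense}. The map $I\mapsto-I$ preserves each twistor
sphere, hence $T$. It also preserves $Y$ and exchanges $T_L$ with
$T_{-L}$. Thus $T_{-L}\subset Y$ as well.

Let $C$ be the set of non-zero real isotropic classes $\eta$ such that the
divisor $q(\eta,\Omega_I)=0$ lies in $Y$. It is invariant under scaling
and contains $\Gamma L$. It is closed in $H^2(M,\R)\setminus0$, because
$Y$ is closed and these divisors are cut out transversally.

Let $v\in\Lambda$ be isotropic with $q(v,L)\neq0$. Choose $a\in2\Lambda$
orthogonal to $v$, with $q(a,a)\neq0$. The Eichler transvection
\[
E_a(x)=x+q(x,v)a-q(x,a)v-\tfrac12q(a,a)q(x,v)v
\]
lies in $O(\Lambda)$, so $E_a^m=E_{ma}$ lies in $\Gamma$ for infinitely
many $m>0$. As $m^{-2}E_{ma}(L)$ tends to a non-zero multiple of $v$, we
get $v\in C$. Any real isotropic $\eta$ with $q(\eta,L)\neq0$ is a limit
of the rational isotropic classes $x-\frac{q(x,x)}{2q(x,L)}L$, where $x$
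is rational and tends to $\eta$. Hence $\eta\in C$.

Now take any $I\in T$. The space of real $(1,1)$-classes on $(M,I)$ is
indefinite, so it is spanned by isotropic vectors. Its orthogonal
complement is positive definite, so it does not contain $L$. Therefore
some isotropic $(1,1)$-class $\eta$ has $q(\eta,L)\neq0$. Then
$\eta\in C$, and $I\in Y$.
\end{pf}

{\small
\begin{thebibliography}{EFGMS}

\bibitem[BDF]{BDF} B. Bakker, K. DeVleming, S. Filipazzi, R. Laza, J. Li,
R. Svaldi, C. Wang, J. Zhao, {\em Deformations of fibered Calabi-Yau
varieties}, arXiv:2604.14024.

\bibitem[BL]{BL} B. Bakker, C. Lehn, {\em The global moduli theory of
symplectic varieties}, J. Reine Angew. Math. 790 (2022), 223--265.

\bibitem[BS]{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, {\em Algebraic
methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Be]{Be} A. Beauville, {\em Vari\'et\'es k\"ahl\'eriennes dont la
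premi\`ere classe de Chern est nulle}, J. Diff. Geom. 18 (1983), 755--782.

\bibitem[Br]{Br} R. Brody, {\em Compact manifolds and hyperbolicity},
Trans. Amer. Math. Soc. 235 (1978), 213--219.

\bibitem[Ca]{Ca} J. W. S. Cassels, {\em Rational quadratic forms},
Academic Press, 1978.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider,
{\em Pseudo-effective line bundles on compact K\"ahler manifolds},
Internat. J. Math. 12 (2001), 689--741.

\bibitem[EFGMS]{EFGMS} P. Engel, S. Filipazzi, F. Greer, M. Mauri,
R. Svaldi, {\em Boundedness of some fibered K-trivial varieties},
arXiv:2507.00973.

\bibitem[EM]{EM} P. Engel, M. Mauri, {\em Hyperk\"ahler SYZ conjecture},
arXiv:2610.12277.

\bibitem[En]{En} I. Enoki, {\em Kawamata-Viehweg vanishing theorem for
compact K\"ahler manifolds}, in: Einstein metrics and Yang-Mills
connections, Dekker, 1993, 59--68.

\bibitem[H1]{H1} D. Huybrechts, {\em Compact hyperk\"ahler manifolds:
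basic results}, Invent. Math. 135 (1999), 63--113.

\bibitem[H2]{H2} D. Huybrechts, {\em Finiteness results for compact
hyperk\"ahler manifolds}, J. Reine Angew. Math. 558 (2003), 15--22;
arXiv:math/0109024.

\bibitem[KV]{KV} L. Kamenova, M. Verbitsky, {\em Families of Lagrangian
fibrations on hyperk\"ahler manifolds}, Adv. Math. 260 (2014), 401--413;
arXiv:1208.4626.

\bibitem[Le]{Le} C. Lehn, {\em Deformations of Lagrangian subvarieties of
holomorphic symplectic manifolds}, Math. Res. Lett. 23 (2016), 473--497;
arXiv:1112.1887.

\bibitem[M1]{M1} D. Matsushita, {\em On fibre space structures of a
projective irreducible symplectic manifold}, Topology 38 (1999), 79--83;
addendum, Topology 40 (2001), 431--432.

\bibitem[M2]{M2} D. Matsushita, {\em On deformations of Lagrangian
fibrations}, in: K3 surfaces and their moduli, Progr. Math. 315 (2016),
237--243; arXiv:0903.2098.

\bibitem[M3]{M3} D. Matsushita, {\em On isotropic divisors on irreducible
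symplectic manifolds}, arXiv:1310.0896.

\bibitem[OAI]{OAI} OpenAI, {\em The strong hyperk\"ahler SYZ conjecture},
preprint, 2026, github.com/openai/math.

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, {\em The abundance and SYZ
conjectures in families of hyperk\"ahler manifolds}, \'Epijournal G\'eom.
Alg\'ebrique 9 (2025), Art. 26; arXiv:2409.09142.

\bibitem[Ta]{Ta} K. Takegoshi, {\em Higher direct images of canonical
sheaves tensorized with semi-positive vector bundles by proper K\"ahler
morphisms}, Math. Ann. 303 (1995), 389--416.

\bibitem[V1]{V1} M. Verbitsky, {\em Mapping class group and a global
Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013),
2929--2986; erratum, Duke Math. J. 169 (2020), 1037--1038, and
arXiv:1908.11772, whose numbering we use.

\bibitem[V2]{V2} M. Verbitsky, {\em Ergodic complex structures on
hyperk\"ahler manifolds}, Acta Math. 215 (2015), 161--182.

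\bibitem[Vo]{Vo} C. Voisin, {\em Sur la stabilit\'e des sous-vari\'et\'es
lagrangiennes des vari\'et\'es symplectiques holomorphes}, in: Complex
projective geometry, London Math. Soc. Lecture Note Ser. 179 (1992),
294--303.

\end{thebibliography}
}

\end{document}
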